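\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Teo}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Exa}{Example}

\newcommand{\D}{{\bf D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Non-linear adjacency of planar curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alberich-Carrami\~nana and Ro\'e decided, from the Enriques diagrams, when one
type of planar curve singularity is linearly adjacent to another. We remove
the linearity hypothesis in two ranges. For a class of types that contains all
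those with at most three free singular points, we determine every type
adjacent to them. For double points, which may have any number of free
singular points, we prove that the ordinary point of multiplicity $d\ge3$ is
adjacent to $A_k$ if and only if $k\le d(d+1)/2-3$; linear deformations stop
at $k=2d-3$. For an arbitrary type we find the largest such $k$ up to an error
which is linear in the multiplicities.
\end{abstract}

\section*{Introduction}

By a \emph{type} we mean an equisingularity class of reduced singular germs of
complex plane curves. A type $\tilde{\mathcal D}$ is \emph{adjacent} to
$\mathcal D$ if each germ of type $\tilde{\mathcal D}$ has arbitrarily small
deformations of type $\mathcal D$. It is \emph{linearly adjacent} if
deformations of the form $f+tg$ suffice.

The main theorem of Alberich-Carrami\~nana and Ro\'e \cite[1.3]{AR} decides
linear adjacency by comparing the values of the two Enriques diagrams.
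Fern\'andez de Bobadilla, Pe Pereira and Popescu-Pampu \cite{FPP} recovered it
and showed that it describes the deformations in which no free singular point
moves. Much less is known when these points do move. In \cite{AR} there are a
necessary condition and a different sufficient condition. It is also shown
there that every adjacency to $\mathcal D$ is linear if $\mathcal D$ has at
most two free vertices, and that the work of \'Evain \cite{Eva} settles the
case of three vertices in all.

We obtain complete answers, with no restriction on the deformation, in two
further ranges. Theorem \ref{graded} is a combinatorial criterion for an
arbitrary type to be adjacent to a \emph{graded} type. The graded types
include all types with at most three free vertices, as well as types with any
number of them.

Our main result, theorem \ref{main}, concerns the series $A_k$, where about
$k/2$ free points may move. It states that the ordinary point of multiplicity
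$d\ge 3$ is adjacent to $A_k$ if and only if
$$k\le k_d:=\frac{d(d+1)}2-3 .$$
The criterion of \cite{AR} gives only $k\le 2d-3$. The inequality $k\le k_d$
says that $A_k$ has smaller codimension than the ordinary point, so this
familiar obstruction is the only one. Theorem \ref{bounds} shows that for
every type it is the only one up to an error linear in the multiplicities. We
do not prove that the error always vanishes; see remark \ref{open}.

Earlier work on large $A_k$ points deals mostly with particular curves.
Gusein-Zade and Nekhoroshev \cite{GN83,GN00} found special ordinary points
that deform to $A_k$ with $k>k_d$, beginning with $d=22$, $k=257$, and
Orevkov \cite{Ore} reached $k\sim 7d^2/12$. Adjacency of types, in contrast,
depends on the \emph{general} ordinary point. By interpolation, Ro\'e
\cite{Roe01} obtained curves of degree $d$ with an $A_k$ point for $k$ up to
about $d^2/3$. He also quotes examples of odd degree $d$ with $k=k_d$. A
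single curve, however, gives information only about special ordinary points.
What we construct are curves with $k=k_d$ whose Tjurina scheme imposes
independent conditions in degree $d-1$. They are obtained by induction,
deforming the union of a curve and a double line. The rescaling used there is
in the spirit of the patchworking of Viro and Shustin \cite{Shu}, and the
local model is the one behind the classical adjacency of $T_{2,p,q}$ to
$A_{p+q-1}$ \cite{Brie}. The limits in section \ref{sgraded} are computed
degree by degree, as in \'Evain's collisions of fat points.

We follow the conventions of \cite{AR} and \cite{Cas00}. Let $R=\C[[x,y]]$ be
the local ring of the origin $O$ and $\m$ its maximal ideal. A type is
identified with the Enriques diagram $(\D,\mu)$ of its singular points,
weighted by their multiplicities. Let $\fr(\D)$ be the number of free
vertices, including the root, and put
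$$\deg(\D,\mu)=\sum_p\frac{\mu_p(\mu_p+1)}2,\qquad
c(\D,\mu)=\deg(\D,\mu)-\fr(\D)-1 .$$
The \emph{values} of a weighted cluster $(K,\mu)$ are
$v_p=\mu_p+\sum v_q$, the sum running over the points $q$ to which $p$ is
proximate. The ideal $H_{K,\mu}$ consists of the germs whose total transform
has multiplicity at least $v_p$ at each $p\in K$. The \emph{excess} at $p$ is
$\mu_p$ minus the sum of the multiplicities of the points proximate to $p$,
and $(K,\mu)$ is \emph{consistent} if no excess is negative. In that case the
following facts hold \cite[4.2, 4.7, 8.4]{Cas00}. The ideal $H_{K,\mu}$ has
codimension $\deg(K,\mu)$. Its general member has multiplicity $\mu_p$ at each
$p$, and its branches leave $K$ transversally at distinct free points.
Finally, $H_{K,\mu}$ is the product of the simple complete ideals $\p_p$,
$p\in K$, with the excesses as exponents.

\section{Closures of types}

Types are finitely determined. We may therefore work in $R/\m^N$ with $N$
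large, and we do so without further mention. Let $X(\D,\mu)\subset R$ be the
closure of the set of germs of type $(\D,\mu)$. This set is constructible, so
its Zariski and Euclidean closures agree. The next lemma is well known; see
for instance \cite{KP}.

\begin{Lem}\label{closure}
$X(\D,\mu)$ is irreducible of codimension $c(\D,\mu)+2$, and it is the closure
of the union of the ideals $H_{K,\mu}$, where $K$ has diagram $\D$. A type
$(\tilde\D,\tilde\mu)$ is adjacent to $(\D,\mu)$ if and only if
$X(\tilde\D,\tilde\mu)\subset X(\D,\mu)$. If this holds and the types are
different, then $c(\tilde\D,\tilde\mu)>c(\D,\mu)$.
\end{Lem}
\begin{proof}
The ordered clusters with origin $O$ and diagram $\D$ form an irreducible
variety of dimension $\fr(\D)-1$ \cite{Roe04}, and the ideals $H_{K,\mu}$ form
a vector bundle over it. A general point of this bundle is a germ of type
$(\D,\mu)$, which determines $K$ up to the ordering. This proves the first
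statement. A germ lies in $X(\D,\mu)$ if and only if it has small deformations
of type $(\D,\mu)$: use curve selection in one direction, and translate the
singular point to $O$ in the other. Finally, different types are disjoint
constructible sets, so their closures are different.
\end{proof}

We write $X_k$ for the closure of the type $A_k$. This type has $c=k$, and
$X_{k+1}\subset X_k$. The ordinary point of multiplicity $d$ has closure
$\m^d$ and $c=k_d+1$.

\section{Adjacency to graded types}\label{sgraded}

Call a type $(\D,\mu)$ \emph{graded} if $\D$ has a vertex $e$ such that at
most two free vertices precede or equal $e$, and all the other free vertices,
$q_1,\dots,q_r$, are successors of $e$. Every type with at most three free
vertices is graded. In this section such a type and the vertex $e$ are fixed.

Choose linear coordinates $x,y$. If $e$ is the root, the only \emph{toric
point} is $O$. Otherwise the toric points are $O$, the point $p_2$ on $y=0$ in
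the first neighbourhood of $O$, and the satellite points whose last free
predecessor is $p_2$. The value at a toric point $p$ is the monomial valuation
in which $x,y$ have certain weights $(a_p,b_p)$. These are $(1,1)$ at $O$ and
$(1,2)$ at $p_2$. At a satellite point they are the sum of the weights at the
two points to which it is proximate.

The vertex $e$ corresponds to a toric point, whose weights we call $(a,b)$.
Write $f=\sum f_j$ for the decomposition of $f\in R$ according to these
weights. The points of the exceptional divisor of $e$ correspond to the
polynomials
$$\Gamma_\lambda=y^a-\lambda x^b\quad(\lambda\in\C),\qquad\Gamma_\infty=x^b .$$
We call the satellite ones among them \emph{ends}. There is no end if $e=O$,
the only end is $\infty$ if $e=p_2$, and otherwise the ends are $0$ and
$\infty$. Let $q$ be the free point with parameter $\lambda$, and let $p$ be
either $q$ or a satellite point whose last free predecessor is $q$. Computing
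in a toric chart, the value of $f$ at $p$ is
$$\min_j\,(\sigma_pj+\tau_p\ord_\lambda f_j).$$
Here $\ord_\lambda$ is the multiplicity of the factor $\Gamma_\lambda$, and
$(\sigma_p,\tau_p)$ is obtained by the same addition rule from $(1,0)$ at $e$
and $(1,1)$ at $q$. These points $p$ and the toric points will be called
\emph{graded points}.

Consider a weighted cluster $(K,\mu)$ of graded points that contains $e$. For
$j\ge v_e$ define the following integers, which depend only on the weighted
diagram.
\begin{enumerate}
\item $\alpha_j$ is the least $\alpha\ge0$ with $a\alpha\equiv j \pmod b$ and
$(a_pb-ab_p)\alpha\ge bv_p-b_pj$ for all toric $p\in K$ with $a_pb>ab_p$.
\item $\beta_j$ is the least $\beta\ge0$ with $b\beta\equiv j \pmod a$ and
$(ab_p-a_pb)\beta\ge av_p-a_pj$ for all toric $p\in K$ with $ab_p>a_pb$.
\item For a free successor $q\in K$ of $e$, $n_q(j)$ is the least $n\ge0$ with
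$\sigma_pj+\tau_pn\ge v_p$ for all $p\in K$ equal or infinitely near to $q$.
\item $\rho_j=(j-a\alpha_j-b\beta_j)/ab-\sum_qn_q(j)$.
\end{enumerate}
Let $S_\rho$ be the space of forms of degree $\rho$ in $x^b,y^a$, which is
zero for $\rho<0$, and let $\lambda_q$ be the parameter of $q$. The formulas
for the values give
\begin{equation}\label{ideal}
H_{K,\mu}=\prod_{j\ge v_e}\Bigl(x^{\alpha_j}y^{\beta_j}
\prod_q\Gamma_{\lambda_q}^{\,n_q(j)}\cdot S_{\rho_j}\Bigr),
\end{equation}
where the outer product is a direct product of vector spaces. For the type
$(\D,\mu)$, let $J(\lambda)$ denote the right-hand side of (\ref{ideal}) for
an \emph{arbitrary} $\lambda=(\lambda_{q_1},\dots,\lambda_{q_r})\in(\PP^1)^r$.

\begin{Lem}\label{union}
$X(\D,\mu)$ is the union of the spaces $J(\lambda)$, over all $\lambda$ and all
choices of coordinates.
\end{Lem}
\begin{proof}
If the $\lambda_{q_i}$ are distinct and are not ends, then
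$J(\lambda)=H_{K,\mu}$ for a cluster $K$ with diagram $\D$. Every such cluster
arises in this way, even from unitary coordinates. The spaces $J(\lambda)$
have constant codimension and vary continuously over the compact space
$U(2)\times(\PP^1)^r$, in which these choices are dense. Now apply lemma
\ref{closure}.
\end{proof}

Let $f$ be a germ of any type $(\tilde\D,\tilde\mu)$. If $e$ is not the root,
choose $y=0$ tangent to $f$. The graded points on $f$, together with $e$ and
the points preceding it, form a finite cluster. Weighted with the
multiplicities of $f$, some of which may be zero, it is a consistent cluster
$(K^\flat,\mu^\flat)$. Its weighted diagram $(\D^\flat,\mu^\flat)$ is read off
from $(\tilde\D,\tilde\mu)$ and the choice of the tangent. We call it a
\emph{graded part} of $(\tilde\D,\tilde\mu)$ and mark its invariants with
$\flat$.

\begin{Lem}\label{span}
Let $Y$ be the set of germs equisingular to $f$ by an equisingularity that
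fixes the points of $K^\flat$ on $f$. The closure of $Y$ contains an
irreducible set which spans $H_{K^\flat,\mu^\flat}$.
\end{Lem}
\begin{proof}
Blow up $K^\flat$. The strict transform of $f$ meets the exceptional divisor
only at free points $z$, because the satellite points on this divisor are
graded. If $z$ lies on the component $E_p$, let $m_z$ be the intersection
number with $E_p$ at $z$. The numbers $m_z$, $z\in E_p$, add up to the excess
at $p$.

For each $z\in E_p$ choose a general $g_z\in\p_p$. Its strict transform crosses
$E_p$ at a general point $z'$. Take coordinates $u,w$ at $z'$ in which $E_p$ is
$u=0$ and this strict transform is $w=0$. Carry the strict transform of $f$
from $z$ to $z'$ by a local isomorphism preserving $E_p$. The result is given
by a Weierstrass polynomial $W(u,w)$ of degree $m_z$ in $w$. For
$\varepsilon\neq0$, the curves $W(\varepsilon u,w)=0$ for all $z$ together blow
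down to a member of $Y$. As $\varepsilon\to0$ they tend to $w^{m_z}=0$. Hence
all the products $\prod_zg_z^{m_z}$ lie in the closure of $Y$. They form an
irreducible set. The $m$-th powers of the general elements of an ideal span
its $m$-th power, so these products span the product of the ideals
$\p_p^{m_z}$, which is $H_{K^\flat,\mu^\flat}$.
\end{proof}

Given a graded part, let $\Lambda$ be the set formed by the ends and the free
successors of $e$ in $\D^\flat$. For a map
$\iota:\{q_1,\dots,q_r\}\to\Lambda$ and $z\in\Lambda$, put
$N_z(j)=\sum_{\iota(q_i)=z}n_{q_i}(j)$. We set $N_0=0$ if $0$ is not an end,
and likewise for $\infty$.

\begin{Teo}\label{graded}
A type $(\tilde\D,\tilde\mu)$ is adjacent to the graded type $(\D,\mu)$ if and
only if it has a graded part $(\D^\flat,\mu^\flat)$, and there is a map
$\iota$, such that $v_e^\flat\ge v_e$ and
$$\alpha_j^\flat\ge\alpha_j+bN_\infty(j),\qquad
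\beta_j^\flat\ge\beta_j+aN_0(j),\qquad n_q^\flat(j)\ge N_q(j)$$
for all free successors $q$ of $e$ in $\D^\flat$ and all $j\ge v_e^\flat$ with
$\rho_j^\flat\ge0$.
\end{Teo}

The inequalities are automatic for large $j$, so this is a finite check on the
two diagrams.

\begin{proof}
Given $K^\flat$, let $J_\iota$ be the space $J(\lambda)$ in which
$\lambda_{q_i}$ is the parameter of $\iota(q_i)$. By (\ref{ideal}), the
inequalities say exactly that $H_{K^\flat,\mu^\flat}\subset J_\iota$. If they
hold, then every germ of type $(\tilde\D,\tilde\mu)$ lies in some $J_\iota$,
and the adjacency follows from lemma \ref{union}.

Conversely, assume the adjacency, so that each germ $f$ of type
$(\tilde\D,\tilde\mu)$ lies in some $J(\lambda)$. Suppose first that $e$ is not
the root. We claim that $y=0$ can be taken tangent to $f$. If it is not tangent
and $f$ has multiplicity $m$, then $f_{am}$ is a non-zero multiple of $x^m$,
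because $b>a$. Hence $x^m\in J(\lambda)$. The substitutions $x\mapsto x+ty$ fix
all graded points. As $J(\lambda)$ is a limit of ideals $H_{K,\mu}$, it is an
ideal stable under these substitutions, so it contains $\m^m$. It then
contains $\m^m$ for any choice of coordinates, and the claim follows.

Now order the singular points and the tangents of $f$ according to
$\tilde\D$. The germs with such an ordering form an irreducible variety, as in
lemma \ref{closure}. For each $i$, those germs that lie in some $J(\lambda)$
with $y=0$ the $i$-th tangent form a closed subset. These subsets cover the
variety, so one tangent works for all germs. We use it to define the graded
part. If $e$ is the root there is no choice to make.

Fix $f$ and $K^\flat$, let $g$ belong to the set $Y$ of lemma \ref{span}, and
say $g\in J(\lambda)$. Let $j_0=v_e^\flat$, so that $g_{j_0}$ is the initial
form of $g$. If $\lambda_{q_i}$ is not the parameter of an element of
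$\Lambda$, then $\Gamma_{\lambda_{q_i}}$ does not divide $g_{j_0}$. In that
case $n_{q_i}(j)=0$ for $j=j_0$, hence for all $j\ge j_0$, and we may change
$\lambda_{q_i}$ at will. Therefore $Y$ is contained in the union of the
finitely many spaces $J_\iota$. By lemma \ref{span}, one of them contains
$H_{K^\flat,\mu^\flat}$.
\end{proof}

\begin{Exa}
The type $A_5$ is a chain of three free double points. Here $e=p_2$,
$(a,b)=(1,2)$ and $r=1$. The space $J(\lambda)$ is spanned by
$\Gamma_\lambda^2$, $x\Gamma_\lambda S_1$ and all terms of weight at least
$6$. Thus $J(\infty)=(y^3)+\m^4$. This gives the adjacency of $E_6$ to $A_5$,
which is not linear.
\end{Exa}

\section{Adjacency to double points}

The types $A_k$ with $k>5$ are not graded. We begin with an estimate valid for
all types. It rests on Brian\c con's theorem \cite{Bri}: the ideals of colength
$n$ in $R$ form an irreducible variety, in which those of the form $(y,x^n)$
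in suitable local coordinates are dense.

\begin{Lem}\label{product}
If $g,h\in\m$ have intersection number $n<\infty$, then $gh\in X_{2n-1}$.
\end{Lem}
\begin{proof}
The triples $(I,g',h')$ with $I$ of colength $n$ and $g',h'\in I$ form a vector
bundle over an irreducible variety. In a general triple, $g'$ and $h'$ are
smooth and generate $I$, so $g'h'$ has type $A_{2n-1}$. The triple
$((g,h),g,h)$ is a limit of general ones.
\end{proof}

\begin{Teo}\label{bounds}
Let $(\D,\mu)$ be a type of multiplicity at least three. It is adjacent to
$A_k$ exactly for $k\le\kappa$, where $\kappa$ satisfies
$$\deg(\D,\mu)-\sum_p\Bigl\lceil\frac{\mu_p}2\Bigr\rceil-1\ \le\ \kappa\ \le\
\deg(\D,\mu)-\fr(\D)-2=c(\D,\mu)-1 .$$
\end{Teo}
\begin{proof}
The existence of $\kappa$ and the upper bound follow from lemma \ref{closure}.
For the lower bound, let $K$ be a cluster with diagram $\D$. We move its points
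one at a time, keeping $O$ fixed. Suppose that the points preceding $p$ have
been moved over a disc, and blow them up. The last exceptional divisor is a
$\PP^1$-bundle over the disc, with $p$ in its central fibre. Choose a section
through $p$ that avoids the other exceptional divisors for $t\ne0$.

We obtain clusters $K_t$ with $K_0=K$. For small $t\neq0$ they have the same
tree as $K$, and all their points are free. Proximities have only been removed,
so $(K_t,\mu)$ is consistent and $H_{K_t,\mu}$ has constant codimension. Going
through a weighted cluster is a closed condition. Hence $H_{K_t,\mu}$ tends to
$H_{K,\mu}$, as in \cite[2.1]{AR}.

For $t\ne0$, a general member of $H_{K_t,\mu}$ has smooth branches. Number them
so that the branches through any given point are consecutive. Let $g$ be the
product of those with odd numbers and $h$ the product of the others. Their
multiplicities at $p$ are $\lfloor\mu_p/2\rfloor$ and $\lceil\mu_p/2\rceil$ in
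some order. By Noether's formula their intersection number is
$n=\sum_p\lfloor\mu_p^2/4\rfloor$. Lemma \ref{product} gives
$H_{K_t,\mu}\subset X_{2n-1}$, and in the limit $H_{K,\mu}\subset X_{2n-1}$.
Finally, $2n=\deg(\D,\mu)-\sum_p\lceil\mu_p/2\rceil$.
\end{proof}

The two bounds agree if all vertices are free, the root has multiplicity $3$
or $4$, and the other vertices have multiplicity $2$. In general, their ratio
tends to $1$ as $\sum\mu_p/\sum\mu_p^2$ tends to $0$.

\begin{Exa}
Let us compare this with linear adjacency for the ordinary point of
multiplicity $d$. Its values along a chain of free points are at most
$d,d+1,d+2,\dots$, with equality when the chain follows a branch. The criterion
\cite[1.3]{AR} becomes $d+n-1\ge2n$ for $A_{2n-1}$, and $2d+2n-1\ge4n+2$ for
$A_{2n}$. So the adjacency to $A_k$ is linear if and only if $k\le2d-3$.
Theorem \ref{bounds} already gives all $k\le2\lfloor d^2/4\rfloor-1$.
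\end{Exa}

\section{Adjacency via double lines}

For ordinary points we now close the gap in theorem \ref{bounds}.

\begin{Teo}\label{main}
The ordinary point of multiplicity $d\ge3$ is adjacent to $A_k$ if and only if
$k\le k_d=d(d+1)/2-3$.
\end{Teo}

Let $V_d$ be the space of polynomials in $x,y$ of degree at most $d$. Let
$T_Q(h)=\mathcal O_Q/(h,h_x,h_y)$ be the Tjurina algebra of $h$ at a point $Q$.
The following lemma reduces the theorem to a question on plane curves.

\begin{Lem}\label{cone}
Suppose that $h\in V_d$ has an $A_k$ point at $O$ and that
$V_{d-1}\to T_O(h)$ is onto. Then $\m^d\subset X_k$.
\end{Lem}
\begin{proof}
The family $h+V_{d-1}$ is a versal deformation of the singular point. So for
every small $g\in V_N$ there is a small $g'\in V_{d-1}$ such that $h+g+g'$ has
an $A_k$ point near $O$. Let $h_d$ be the part of degree $d$ of $h$, and let
$f\in\m^d\cap V_N$ have its part of degree $d$ close to $h_d$. For small $t$ we
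may take $g=t^{-d}f(tx,ty)-h_d$. We find that $t^{-d}f(tx,ty)+\ell_t$ has an
$A_k$ point near $O$, with $\ell_t\in V_{d-1}$ bounded. Then
$f+t^d\ell_t(x/t,y/t)$ tends to $f$, and it has an $A_k$ point tending to $O$.
Thus $f\in X_k$. These $f$ are Zariski dense in $\m^d$.
\end{proof}

\begin{Def}\label{pair}
An \emph{extremal pair} of degree $d\ge4$ consists of a projective plane curve
$C$ of degree $d$ and a line $L$ such that:
\begin{enumerate}
\item $L$ meets $C$ with multiplicity two at two points $Q_1,Q_2$, and
transversally at $d-4$ further points $Q_3,\dots,Q_{d-2}$;
\item $C$ has type $A_{m_1}$ at $Q_1$ and $A_{m_2}$ at $Q_2$, where
$m_1>m_2\ge0$, $m_1+m_2=k_d$, and $A_0$ means a smooth point;
\item \label{onto} the forms of degree $d-1$ map onto $T_{Q_1}\oplus T_{Q_2}$.
\end{enumerate}
\end{Def}

\begin{Pro}\label{step}
If there is an extremal pair of degree $d$, then there is one of degree $d+2$
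with $m_2=0$.
\end{Pro}

\begin{proof}
Choose affine coordinates in which $L$ is $y=0$ and its point at infinity is
not on $C$. Let $h$ be an equation of $C$, and write $Q_i=(x_i,0)$. We shall
deform $f_0=y^2h$. Put
$$r_i=m_i+3\quad(i=1,2),\qquad r_i=1\quad(i\ge3),\qquad n=d+2+\sum_ir_i .$$
Then $n=k_d+2d+4=k_{d+2}+1$, so we are looking for an $A_{n-1}$ point.

\medskip\noindent\emph{Step 1: a family of deformations.}
For $i=1,2$, the Morse lemma with the parameter $y$ gives local coordinates
$\xi,y$ at $Q_i$ with $h=\xi^2+\omega(y)$, where $\omega$ has order $m_i+1$.
Define $v$ by $v^{r_i}=y^2\omega(y)$, and put $u=\xi y/v$. For $i\ge3$ put
$u=h$ and $v=y$. In both cases $u,v$ are local coordinates, $v/y$ is a unit,
and
$$f_0=u^2v^2+v^{r_i}\quad(i=1,2),\qquad f_0=uv^2\quad(i\ge3).$$
Let $\mathcal J_i\subset(y)$ be the Jacobian ideal of $f_0$ at $Q_i$, and let
$M_i=(y)/\mathcal J_i$. Then
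\begin{equation}\label{split}
\hat{\mathcal O}_{Q_i}/\mathcal J_i=\C[[u]]\oplus M_i .
\end{equation}
A basis of $M_i$ is $uv,v,v^2,\dots,v^{r_i-1}$ for $i=1,2$, and $v$ for
$i\ge3$. Thus $\dim M_i=r_i$.

Let $M_i'\subset M_i$ be the image of $(y^2)$. As
$\mathcal J_i=y\,(yh_x,\,2h+yh_y)$, division by $y$ and by $y^2$ gives
$$M_i/M_i'\cong\hat{\mathcal O}_{Q_i}/(y,h),\qquad
M_i'\cong\hat{\mathcal O}_{Q_i}/(h_x,\,2h+yh_y).$$
So $M_i'=0$ for $i\ge3$. For $i=1,2$ the last ideal is $(\xi,y^{m_i+1})$, while
the Tjurina ideal of $h$ is $(\xi,y^{m_i})$. Hence $M_i'$ maps onto
$T_{Q_i}(h)$ with a one-dimensional kernel. This kernel is spanned by the class
$\zeta_i$ of $y^2h_y$, which is a non-zero multiple of $v^{r_i-1}$.

Let $M=\bigoplus M_i$. The polynomials $y\,g(x)$ with $\deg g<d$ map onto
$\bigoplus M_i/M_i'$. By condition \ref{onto} of definition \ref{pair}, the
space $y^2V_{d-1}$ maps onto $\bigoplus M_i'$ modulo $\zeta_1$ and $\zeta_2$.
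It also contains $y^2h_y$, whose class is $\zeta_1+\zeta_2$. Therefore the
image of $yV_d$ and $\zeta_1$ together span $M$. Choose a subspace
$U\subset yV_d$ that maps isomorphically onto a complement of $\C\zeta_1$. The
polynomial $g_*=(x-x_2)y^2h_y$ has class $(x_1-x_2)\zeta_1$. Our family is
$$F=f_0+\sum_{j=0}^{d+2}\beta_jx^j+g+\tau g_*,\qquad g\in U .$$
It lies in $V_{d+2}$ and depends linearly on $d+3+\dim M=n+1$ parameters, which
we denote collectively by $\lambda$. The directions with
$\beta_{d+2}=\tau=0$ lie in $V_{d+1}$.

\medskip\noindent\emph{Step 2: new parameters.}
After a formal change of the coordinates $u,v$ at $Q_i$, which depends on
$\lambda$ and is the identity for $\lambda=0$, we have
\begin{equation}\label{normal}
F=\begin{cases}
\displaystyle (uv+a_i)^2+v^{r_i}+\sum_{l=1}^{r_i-1}p_{il}v^l+\psi_i(u)
 & (i=1,2),\\[2mm]
uv^2+2a_iv+\psi_i(u) & (i\ge3).
\end{cases}
\end{equation}
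Here $a_i,p_{il}\in\C[[\lambda]]$ and $\psi_i\in\C[[u,\lambda]]$ vanish for
$\lambda=0$. This follows order by order in $\lambda$: decompose the error
according to (\ref{split}), and remove its part in $\mathcal J_i$ by a change
of coordinates. The linear parts of $2a_i$ and $p_{il}$ are the coordinates of
the $M_i$-component of $F-f_0$.

Since $F_{yy}=2h(x,0)$ for $y=\lambda=0$, the equation $F_y=0$ has a unique
solution $y=\bar y(x)$ in $\C[x,1/h(x,0)][[\lambda]]$ vanishing for
$\lambda=0$. Consider the critical value
$$\Phi(x)=F(x,\bar y(x)).$$
Its derivative in the direction of a polynomial $G$ of the family is
$G(x,\bar y(x))$. The same construction in the chart $(1/x,y/x)$ shows that
the coefficients of $\Phi/x^{d+2}$ are regular at $x=\infty$. Thus the
polynomial part of $\Phi$, in the sense of partial fractions, is
$\sum_{j\le d+2}b_jx^j$, and $b_j\in\C[[\lambda]]$ has linear part $\beta_j$.
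Moreover $b_{d+2}=\beta_{d+2}$, because the part of degree $d+2$ of $F$ is
$\beta_{d+2}x^{d+2}$ plus a multiple of $y^2$.

It follows that the $a_i,p_{il},b_j$ are formal coordinates on the parameter
space. In the direction $g_*$ only $p_{1,r_1-1}$ varies to first order. So the
linear part of $\tau$, written in these coordinates, has a non-zero coefficient
on $p_{1,r_1-1}$.

Let $w=6r_1r_2$ and substitute
$$a_i=s^{w/r_i}A_i,\quad p_{il}=s^{w-lw/r_i}P_{il}\quad(i=1,2),\qquad
a_i=s^{w/2}A_i\quad(i\ge3),\qquad b_j=s^wB_j .$$
Write $z=(A_i,P_{il},B_j)$. Every series in $\lambda$ becomes an element of
$\C[z][[s]]$. As $r_1>r_2\ge3$, the smallest exponent of $s$ above is $w/r_1$,
and it occurs only for $a_1$ and $p_{1,r_1-1}$. Hence
\begin{equation}\label{tau}
\tau=s^{w/r_1}\bigl(\gamma A_1+\gamma'P_{1,r_1-1}+O(s)\bigr),
\qquad\gamma,\gamma'\in\C,\quad\gamma'\ne0 .
\end{equation}

\medskip\noindent\emph{Step 3: the leading term of $\Phi$.}
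Let $u_i(x)$ be the coordinate $u$ at $Q_i$ restricted to $y=s=0$, and put
$$\theta_i(u)=\Bigl(-\frac{A_i}u\Bigr)^{r_i}+
\sum_{l=1}^{r_i-1}P_{il}\Bigl(-\frac{A_i}u\Bigr)^l\quad(i=1,2),\qquad
\theta_i(u)=-\frac{A_i^2}u\quad(i\ge3).$$
We claim that $\Phi=s^w(\varphi+O(s))$, where $\varphi$ is the rational
function with polynomial part $\sum B_jx^j$ and with the same polar part as
$\theta_i(u_i(x))$ at each $x_i$.

Work in $\C[z]((x-x_i))[[y,s]]$. In this ring $u$ is a unit, and
$\eta=v+a_i/u$ is congruent modulo $s$ to a unit times $y$. Expanding
(\ref{normal}) in powers of $\eta$ gives
$$F=\varepsilon\eta^2+\chi\eta+s^w\theta_i(u)+\psi_i(u),$$
where $\varepsilon$ is a unit. For $i\ge3$ we have $\chi=0$. For $i=1,2$,
$\chi$ is divisible by $s^{w-w/r_i}$, hence by $s^{2w/3}$.

Let $m\ge1$ be the largest integer not exceeding $w$ such that $s^m$ divides
every $\psi_i$, and let $m'=\min(m,2w/3)$. The equation $F_y=0$ shows that
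$s^{m'}$ divides $\eta$ on $y=\bar y(x)$. Since $2m'>m$, we obtain
$$\Phi\equiv s^w\theta_i(u_i(x))+\psi_i(u_i(x))\pmod{s^{m+1}}
\qquad\text{for all }i.$$
If $m<w$, the coefficient of $s^m$ in $\Phi$ is a non-zero rational function
with no finite poles. But its polynomial part is zero, because $s^w$ divides
every $b_j$. This is impossible. So $m=w$, and the congruence proves the claim.

\medskip\noindent\emph{Step 4: the singular point.}
Let $\Delta=\prod(x-x_i)^{r_i}$, and let $W$ be the space of quotients
$G(x)/\Delta$ with $\deg G\le n$. It has dimension $n+1$, and step 3 defines a
polynomial map $z\mapsto\varphi$ from $\C^{n+1}$ to $W$. The highest polar
coefficient at $x_i$ is a non-zero multiple of a power of $A_i$, and the others
depend on the $P_{il}$ in a triangular way. Hence the map is \'etale where all
$A_i\ne0$, and every element of $W$ with poles of the exact orders $r_i$ is the
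image of such a point.

Take $x_0\in\C$ different from the $x_i$, and choose $z_0$ with image
$$\varphi_0=(x-x_0)^n/\Delta .$$
Taylor expansion at $x_0$ identifies $W$ with $\C[x]/(x-x_0)^{n+1}$. By
Hensel's lemma there is $z(s)\in\C[[s]]^{n+1}$ with $z(0)=z_0$ for which
$$s^{-w}\Phi\equiv\varphi_0\pmod{(x-x_0)^{n+1}}.$$
The corresponding polynomial $F_s$ has coefficients in $\C[[s]]$ and reduces to
$f_0$ for $s=0$. Near $Q_s=(x_0,\bar y(x_0))$ it equals $\Phi(x)$ plus a unit
times $(y-\bar y(x))^2$. So over $\C((s))$ it has an $A_{n-1}$ point at $Q_s$.
Restriction to $y=\bar y(x)$ identifies its Tjurina algebra with
$\C((s))[x]/(x-x_0)^{n-1}$.

\medskip\noindent\emph{Step 5: independence.}
We show that $V_{d+1}\otimes\C((s))$ maps onto this algebra, for all $x_0$ with
at most one exception. Over $\C((s))$, the variations $\delta z$ at $z(s)$
correspond bijectively to the directions of our linear family. Those with
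$\delta B_{d+2}=\delta\tau=0$ lie in $V_{d+1}\otimes\C((s))$, and the class of
a direction in the Tjurina algebra is $\delta\Phi$. It is therefore enough to
show that the linear map
$$\delta z\longmapsto\bigl(s^{-w}\delta\Phi\bmod(x-x_0)^{n-1},\ \delta B_{d+2},\
s^{-w/r_1}\delta\tau\bigr)$$
between spaces of dimension $n+1$ is invertible. Its matrix has entries in
$\C[[s]]$, so we may set $s=0$.

Suppose that $\delta z\ne0$ is in the kernel. Then $\delta\varphi\ne0$. Its
numerator is divisible by $(x-x_0)^{n-1}$, and has degree less than $n$ because
$\delta B_{d+2}=0$. After scaling,
$\delta\varphi=\varphi_0/(x-x_0)$.

Write $r=r_1$, $A=A_1$, $P=P_{1,r-1}$ and $u=u_1(x)$. Expand $\varphi$ at $x_1$
as $(-A)^r(u^{-r}+\rho u^{-r+1}+\cdots)$, so that $P=-A\rho$. Let
$x-x_1=\nu u+\cdots$, with $\nu\ne0$, and put $t=1/(x_1-x_0)$. For $\varphi_0$
we have $\rho=\rho_0+n\nu t$, where $\rho_0$ does not depend on $x_0$. From
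$\delta\varphi/\varphi_0=t-\nu t^2u+\cdots$ we get $\delta A=At/r$ and
$\delta\rho=-\nu t^2$. By (\ref{tau}), the last component of the image of
$\delta z$ is
$$\gamma\,\delta A+\gamma'\,\delta P=
\frac{At}r\bigl(\gamma-\gamma'\rho_0-\gamma'(n-r)\nu t\bigr).$$
Since $n>r$ and $\gamma'\nu\neq0$, this vanishes for at most one $x_0$.

Now consider the pairs $(F,Q)\in V_{d+2}\times\C^2$ such that $F$ has an
$A_{n-1}$ point at $Q$ and $V_{d+1}\to T_Q(F)$ is onto. They form a
constructible set, which contains the generic point of the arc $(F_s,Q_s)$. So
for general $x_0$ there are such pairs, over $\C$, arbitrarily close to
$(f_0,Q_0)$, where $Q_0=(x_0,0)$.

\medskip\noindent\emph{Step 6: the new line.}
The curve $C$ is reduced, since each of its components meets $L$. It is not a
union of lines, since $m_1>1$. A general tangent $L_0$ to a non-linear
component meets $C$ with multiplicity two at one smooth point $Z$, and
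transversally elsewhere. The point $L_0\cap L$ moves with $L_0$, so for general
$x_0$ such a tangent passes through $Q_0$.

Each line through $Q_0$ close to $L_0$ meets $f_0=0$ in two points near $Z$.
Their discriminant is a holomorphic function on the pencil, with an isolated
zero at $L_0$. This zero persists for a pair $(F,Q)$ as in step 5 close enough
to $(f_0,Q_0)$. We get a line $L'$ through $Q$ that is simply tangent to $F=0$
at a smooth point near $Z$. It meets $F=0$ with multiplicity two at $Q$ and
transversally at the remaining points. The curve $F=0$ and the line $L'$ form
the required pair, with $m_1=n-1=k_{d+2}$ and $m_2=0$.
\end{proof}

The induction starts from two classical curves; for the quintic see for
instance \cite{Wall}.

\begin{Exa}\label{quartic}
The quartic $Z(Y^2Z-X^3)=0$ has an $A_5$ point at $(0:1:0)$ and an $A_2$ point
at $(0:0:1)$, and $5+2=k_4$. The line $X=0$ meets it twice at each of them. The
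Tjurina ideals are $(2Z-X^3,X^5)$ and $(Y,X^2)$. The cubics
$Y^3,XY^2,X^2Y,X^3,XYZ$ give a basis of the first Tjurina algebra and vanish in
the second, while $Z^3,XZ^2$ give a basis of the second. So this is an extremal
pair of degree $4$.
\end{Exa}

\begin{Exa}\label{quintic}
Put $w=y-x^2$ and $z=w-xy^2$, and consider the quintic
$$h=w^2-2xy^2w+y^5=z^2+y^4z+xy^6 .$$
In the local coordinates $x,z$ it has the form $z^2+x^{13}$ plus terms of
higher weight. So $O$ is an $A_{12}$ point, and $12=k_5$. This point is
unibranch with $\delta=6$, hence the quintic is irreducible and has no other
singular point.

The Tjurina algebra is $\C[x]/(x^{12})$, by restriction to the curve
$$\partial h/\partial z=2z+y^4+(4y^3z+6xy^5)\,\partial y/\partial z=0 .$$
On this curve $x,y,w,z$ have orders $1,2,5,8$, and $2z+y^4$ has order $11$.
Therefore the elements
$$1,\ x,\ y,\ xy,\ y^2,\ xy^2,\ y^3,\ xy^3,\ y^4,\ y^2w,\ w^2,\ 2z+y^4$$
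of $V_4$ have orders $0,1,\dots,11$, and $V_4\to T_O(h)$ is onto.

Finally, let $\lambda^3=-4/27$. On the line $y=\lambda x$, with
$x=\lambda\xi$, we find
$$h=\lambda^4\xi^2\Bigl(1-\frac{5\xi}9\Bigr)^2\Bigl(1-\frac{8\xi}9\Bigr).$$
So the quintic and this line form an extremal pair of degree $5$ with $m_2=0$.
\end{Exa}

\begin{proof}[Proof of theorem \ref{main}]
The condition is necessary by theorem \ref{bounds}, which also shows that it is
sufficient for $d=3,4$. For every $d\ge5$, examples \ref{quartic} and
\ref{quintic} and proposition \ref{step} give an extremal pair of degree $d$
with $m_2=0$, hence with $m_1=k_d$. By lemma \ref{cone},
$\m^d\subset X_{k_d}\subset X_k$ for all $k\le k_d$. Lemma \ref{closure}
completes the proof.
\end{proof}

\begin{Rem}\label{open}
These results suggest that \emph{every} type $(\D,\mu)$ of multiplicity at
least three is adjacent to $A_k$ exactly when $k<c(\D,\mu)$. We have proved
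this for all ordinary points, and for the types on which the two bounds of
theorem \ref{bounds} agree. For the remaining types we have only the estimate
of that theorem.
\end{Rem}

\end{document}
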